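\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}{_{\mathrm{av}}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Bulk Excitations and Domain Walls in the Spin Glass State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove inequalities, for every size and dimension, between the energy
$L^{\theta'}$ of system-size excitations of the Gaussian Edwards-Anderson
ground state and the energy $L^\theta$ of the domain wall induced by
antiperiodic boundary conditions. They give $\theta'\le\theta$ if the periodic
and antiperiodic ground states keep a nonzero overlap, or if the wall leaves
macroscopic holes, and $\theta'\le2\theta$ if the wall fills space.
Conversely, an excitation which reverses one plane of spins relative to
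another has finite energy with probability at most of order $L^{-\theta}$.
Hence the picture with $\theta'=0<\theta$ and fractal surfaces, if these have
macroscopic holes, requires an energy exponent which depends on the shape of
the reversed regions. We also bound from below the response to a bulk
perturbation.
\end{abstract}

\maketitle

How much energy is needed to reverse a finite fraction of the spins in a
short range spin glass is still unknown. The droplet
theory~\cite{fh,bm} assumes that one exponent $\theta$ governs both this
energy and the energy of a domain wall imposed through the boundary
conditions, and that the surfaces involved have a fractal dimension $d_s$
smaller than the space dimension $d$. With replica symmetry breaking
(RSB)~\cite{parisi} there are instead system-size excitations of finite
energy, whose surfaces fill space.

Palassini and Young~\cite{py} distinguished the exponent $\theta'$ of bulk
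excitations from the domain wall exponent $\theta$. From the response of ground
states to a bulk perturbation they inferred $\theta'\simeq0<\theta$ and $d_s<d$
in three and four dimensions, the ``TNT'' picture also proposed by Krzakala and
Martin~\cite{km}. Larger simulations~\cite{mp2,pljy,chilin} have not produced
agreement. On the rigorous side, Chatterjee~\cite{chat} showed that there are
macroscopic excitations whose energy per surface bond is at most of order
$L^{-1/2}\sqrt{\ln L}$, which gives $\theta'\le d-1/2$. Newman and
Stein~\cite{ns} have argued, in infinite volume, against space filling
excitations of finite energy; we do not use their conclusions. We know of no
earlier proof of an inequality between $\theta'$ and $\theta$ for $d\ge3$.
This leaves two questions about the comparison made in Ref.~\cite{py}:
(i) Can bulk excitations be more expensive than a domain wall?
(ii) What must they look like in order to be cheaper?

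Here we address both by exact inequalities for the model simulated in
Ref.~\cite{py}. For (i), we show that whenever the geometry of the wall
fluctuates between samples, typical samples have bulk excitations as large as
these fluctuations and as cheap as the wall. This gives $\theta'\le\theta$ under
the conditions of Eq.~(\ref{overlap}) or (\ref{holes}). Space filling walls are
covered by Eq.~(\ref{filling}). For (ii), Eq.~(\ref{planes}) shows that
excitations cheaper than the wall cannot separate two parallel planes. We do
not prove or disprove that $\theta'=0$, or that $d_s<d$.

We study
\begin{equation}
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j ,\qquad S_i=\pm1,
\end{equation}
on a periodic hypercubic lattice with $d\ge2$, $L\ge4$, $N=L^d$ sites and
$N_b=dN$ bonds. The $J_{ij}$ are independent standard Gaussians, and
$[\cdots]\av$ is the average over them. A {\em cluster} is any nonempty proper
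set $A$ of sites, not necessarily connected. Its surface $\partial A$ is the
set of bonds with exactly one end in $A$, and $\Delta(A)$ is the energy needed
to reverse it in the ground state. The {\em gap} of a nonempty family of
clusters, always chosen independently of the couplings, is the smallest
$\Delta(A)$ in the family. We write $G_v$ for the gap of the clusters with
$vN\le|A|\le(1-v)N$, and $G(U,U')$ for the gap of those which contain a region
$U$ and no site of $U'$. The bulk exponent is defined by
$[G_v]\av\sim L^{\theta'}$ for a small fixed $v>0$. Exponents serve only to
summarize our inequalities, which do not assume power laws.

Antiperiodic boundary conditions change the sign of the couplings on the set
$\Sigma$ of bonds joining the planes $x_1=L-1$ and $x_1=0$. For a bond
$e=\langle i,j\rangle$ put $b_e=S_iS_j$, except that $b_e=-S_iS_j$ on $\Sigma$
in the antiperiodic case. In both cases $\mathcal H=-\sum_eJ_eb_e$. The domain
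wall $W$ is the set of bonds on which $b_e$ differs between the two ground
states. We denote the spin overlap of these states by $Q$ and their energies
by $E_P$ and $E_{AP}$, and set
\begin{equation}
F=|E_{AP}-E_P|,\qquad \rho=[\,|W|\,]\av/N_b .
\end{equation}
The wall exponents are defined by $[F]\av\sim L^\theta$ and
$\rho\sim L^{d_w-d}$.

The bulk perturbation of Ref.~\cite{py}, of strength $\epsilon$, changes the
cost of $A$ to $\Delta(A)-2\epsilon|\partial A|/N_b$. Let $A_\epsilon$ minimize
this expression, the empty set being allowed. The link overlap $q_l$ of the old
and new ground states obeys $1-q_l=2|\partial A_\epsilon|/N_b$, so for every
set $A$
\begin{equation}
\epsilon(1-q_l)\ge\Delta(A_\epsilon)+2\epsilon\frac{|\partial A|}{N_b}-\Delta(A).
\label{variational}
\end{equation}

We first need a property of gap distributions. Let $\sd$ denote symmetric
difference. Let $\cC_0$ consist of the sets $\partial B$, and $\cC_1$ of the
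sets $\Sigma\sd\partial B$, where $B$ is any set of sites. We call the elements
of $\cC_1$ {\em walls}. The two classes are disjoint, because a straight closed
line in direction 1 meets a wall an odd number of times and $\partial B$ an
even number of times. The set $\{e:b_e=-1\}$ ranges over $\cC_0$ for periodic
states and over $\cC_1$ for antiperiodic ones.

Take $\cC$ to be either $\cC_0$ or $\cC_0\cup\cC_1$. Both are groups under
$\sd$, and the second choice amounts to optimizing over the boundary condition
too. Let $b^*$ be the state of lowest energy, which is unique with probability
one, and set $K_e=J_eb^*_e$. Reversing the bond variables on $c\in\cC$ costs
$2K(c)$, where $K(c)=\sum_{e\in c}K_e$. Thus $b^*=b$ precisely when the vector
$(J_eb_e)$ lies in the convex cone
\begin{equation}
\Gamma=\{K: K(c)>0\text{ for all nonempty }c\in\cC\}.
\end{equation}
For fixed $b$ this vector has the same Gaussian law $\gamma$ as $J$, which is
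the usual gauge symmetry~\cite{nishimori}. Hence
$\Prob(b^*=b,\,K\in Y)=\gamma(Y\cap\Gamma)$ for every allowed $b$ and every
measurable $Y$. So $b^*$ is uniform, it is independent of $K$, and $K$ has the
law $\gamma$ conditioned on $\Gamma$.

Let $X$ be the minimum of $2K(c)$ over a fixed collection of nonempty
$c\in\cC$. Every gap has this form with $\cC=\cC_0$. So does $F$, with
$\cC=\cC_0\cup\cC_1$: it is the minimum over all walls, attained at $c=W$.
Since $X$ is a concave function of $K$, positive on $\Gamma$, the sets
$\Gamma_t=\{K\in\Gamma:X>t\}$ satisfy
$\lambda\Gamma_t+(1-\lambda)\Gamma\subset\Gamma_{\lambda t}$ for
$0<\lambda\le1$. Pr\'ekopa's theorem~\cite{prekopa} states that
$\gamma(\lambda Y+(1-\lambda)Y')\ge\gamma(Y)^\lambda\gamma(Y')^{1-\lambda}$
for convex $Y,Y'$. Taking $\lambda=s/t$ and dividing by $\gamma(\Gamma)$, we get
for $0<s\le t$
\begin{equation}
\Prob(X>t)\le\Prob(X>s)^{t/s}\le e^{-(t/s)\Prob(X\le s)} .
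\label{tail}
\end{equation}
This is an estimate of the type introduced by Borell~\cite{borell}.
Integration over $t$ gives $[X]\av\le s+s/\Prob(X\le s)$, and therefore
\begin{equation}
\Prob(X\le s)\le 2s/[X]\av .
\label{small}
\end{equation}
Markov's inequality at $s=2[X]\av$, inserted in Eq.~(\ref{tail}), gives
\begin{equation}
\Prob(X>t)\le2^{-t/(2[X]\av)}\qquad(t\ge2[X]\av),
\label{large}
\end{equation}
from which $[X^2]\av\le19[X]\av^2$. In particular, finite energy excitations
cannot be confined to a fixed minority of samples. If they occur with
probability bounded below, the mean gap is bounded and the gap has an
exponential tail, uniformly in $L$.

We now derive the central inequality. Write
\begin{equation}
\ell(p)=p^{-1}\ln(2/p).
\end{equation}
{\em Let $\cW_1$ and $\cW_2$ be fixed sets of walls with
$\Prob(W\in\cW_k)\ge p_k>0$. Let $G$ be the gap of a family which contains,
for every $c_1\in\cW_1$ and $c_2\in\cW_2$, a cluster with surface
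$c_1\sd c_2$. Then}
\begin{equation}
[G]\av\le50\,\ell(p_1)\,\ell(p_2)\,[F]\av .
\label{transfer}
\end{equation}
The idea is that a kind of wall which is optimal in some samples must be cheap
in most samples, and that two cheap walls differ by a cheap bulk excitation.

To prove it, take $\cC=\cC_0\cup\cC_1$ and let $X$ be the minimum of $2K(c)$
over $\cW_2$, attained at $c_2$. Put
\begin{equation}
s=2[F]\av\log_2\frac2{p_2},\qquad t=\frac{2s}{p_2}\ln\frac2{p_1}\ge s .
\end{equation}
By Eq.~(\ref{large}), $\Prob(F>s)\le p_2/2$. Since $X=F$ whenever $W\in\cW_2$,
we have $\Prob(X\le s)\ge p_2/2$. Equation~(\ref{tail}) then gives
$\Prob(X>t)\le p_1/2$. Hence the event that $W\in\cW_1$ and $X\le t$ has
probability at least $p_1/2$. It depends only on $K$, so it is independent of
the event that $b^*$ is antiperiodic, which has probability $1/2$.

When both events occur, the periodic ground state is $b^*$ reversed on $W$.
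Reversing $b^*$ on $c_2$ gives another periodic state, which lies $X-F\le t$
higher and differs from it on $W\sd c_2$. Thus $\Prob(G\le t)\ge p_1/4$.
Finally we apply Eq.~(\ref{small}) to $G$, now with $\cC=\cC_0$, and obtain
$[G]\av\le8t/p_1=(32/\ln2)\,\ell(p_1)\ell(p_2)[F]\av$. This proves
Eq.~(\ref{transfer}).

Our first application needs only the overlap of the two ground states.
{\em If $\Prob(|Q|\ge a)\ge p>0$ with $a>0$, and $L\ge2/a$, then}
\begin{equation}
[G_{a/4}]\av\le50\,\ell(p)\,\ell(a/4)\,[F]\av .
\label{overlap}
\end{equation}
So $\theta'\le\theta$ whenever $[\,|Q|\,]\av$ stays bounded away from zero.

The point is that antiperiodicity forces $|Q|$ to fluctuate. Moving $\Sigma$
forward by one lattice spacing reverses one plane of spins in the antiperiodic
ground state. Let $Q_j$ be the overlap after $j$ such moves. Then
$|Q_{j+1}-Q_j|\le2/L$ and $Q_{j+L}=-Q_j$, so the linear interpolation of $Q_j$
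vanishes at some real $j_0$. For $|j-j_0|\le aL/4$ we have $|Q_j|\le a/2$, and
this range contains at least $\lfloor aL/2\rfloor\ge aL/4$ integers, distinct
modulo $L$. By translation invariance all the $|Q_j|$ have the same
distribution, so $\Prob(|Q|\le a/2)\ge a/4$.

Now the wall $\Sigma\sd\partial B$ determines $B$ up to complementation, and so
determines $|Q|=|1-2|B|/N|$. Let $\cW_1$ be the walls with $|Q|\ge a$ and
$\cW_2$ those with $|Q|\le a/2$. If $c_k=\Sigma\sd\partial B_k\in\cW_k$, then
$c_1\sd c_2$ is the surface of $A=B_1\sd B_2$. Changing one site of $B$ changes
$|Q|$ by at most $2/N$, so $|A|\ge aN/4$. Replacing $B_2$ by its complement
shows that $N-|A|\ge aN/4$ too. Equation~(\ref{overlap}) now follows from
Eq.~(\ref{transfer}).

A second application concerns prescribed regions. Let $L$ be even, let $U$ be
a connected set in the half $H=\{0\le x_1<L/2\}$, and let $U'$ be its
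translate by $L/2$ in direction 1. Let $p_U$ be the probability that no bond
of $W$ has both ends in $U$ or both ends in $U'$. Hole probabilities of this
kind were studied in Refs.~\cite{py99,mp1}. For a scale invariant fractal wall
they are expected to stay positive when $U$ grows in proportion to $L$.
{\em If $p_U>0$, then}
\begin{equation}
[G(U,U')]\av\le50\,\ell(p_U/2)^2\,[F]\av .
\label{holes}
\end{equation}
Since $G_v\le G(U,U')$ for $v=|U|/N$, macroscopic holes also imply
$\theta'\le\theta$.

Indeed, if $\Sigma\sd\partial B$ avoids both regions, then $B$ contains all or
none of $U$, and all or none of $U'$. Let $\cW_1$ be the walls of this type for
which $B$ treats the two regions alike, and $\cW_2$ the rest of them.
Translation by $L/2$ exchanges $U$ and $U'$ and maps $\Sigma$ to
$\Sigma\sd\partial H$. As $H$ contains $U$ and misses $U'$, the translation
exchanges $\cW_1$ and $\cW_2$. The law of $W$ is translation invariant, so each
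set has probability $p_U/2$. For $c_k\in\cW_k$, either $B_1\sd B_2$ or its
complement contains $U$ and misses $U'$, and Eq.~(\ref{transfer}) applies.

Next we turn to the opposite inequality. Say that a cluster {\em separates two
planes} if it contains every site of some plane $x_1=j$ and no site of some
plane $x_1=k$. Let $G_\parallel$ be the gap of all such clusters.
{\em Without any further assumption, for every $t>0$,}
\begin{equation}
[G_\parallel]\av\ge[F]\av,\qquad
\Prob(G_\parallel\le t)\le\frac{2t}{[F]\av}.
\label{planes}
\end{equation}

To see this, note that $\partial A$ is the disjoint union of its parts $c_1$
and $c_2$ in the two slabs between the planes. Let $c_1$ be the part in the
slab $j,j+1,\dots,k$, taken cyclically, and let $A_1$ be the part of $A$ in
this slab. Then $\partial A_1$ consists of $c_1$ and all the bonds between the
planes $j-1$ and $j$. These last bonds form a wall, so $c_1$ is a wall, and
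hence so is $c_2=\partial A\sd c_1$. Take $\cC=\cC_0\cup\cC_1$. When $b^*$ is
periodic,
\begin{equation}
\Delta(A)=2K(c_1)+2K(c_2)\ge2F .
\end{equation}
This event has probability $1/2$ and is independent of $F$, which proves the
first inequality. The second follows from Eq.~(\ref{small}).

If $U$ contains a plane $x_1=\text{const}$, then $G(U,U')\ge G_\parallel$, and
Eqs.~(\ref{holes}) and (\ref{planes}) combine to give
\begin{equation}
1\le\frac{[G(U,U')]\av}{[F]\av}\le50\,\ell(p_U/2)^2 .
\label{sandwich}
\end{equation}
For such regions the equality of the excitation and wall exponents, which is a
postulate of the droplet theory, thus follows from the geometrical condition
that $p_U$ stays positive.

Equation~(\ref{planes}) restricts the TNT picture in two ways. First,
Eq.~(\ref{variational}) with $A$ empty gives
$\Delta(A_\epsilon)\le\epsilon(1-q_l)$. So the probability that the bulk
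perturbation separates two planes while $\epsilon(1-q_l)\le t$ is at most of
order $tL^{-\theta}$. The same holds along each axis. Houdayer and
Martin~\cite{hm} proposed that sponge-like topology is what allows
$\theta'<\theta$. We see that a topological restriction is in fact necessary.

Second, suppose that with probability $p$ there is a cluster of energy at most
$t$ such that it and its complement each contain a cube of side $2m\le L$.
Every cube of side $2m$ contains one of the $\lceil L/m\rceil^d$ cubes of side
$m$ whose lowest corners have coordinates in $\{0,m,2m,\dots\}\cap[0,L)$. Hence
some fixed disjoint pair $U,U'$ of these cubes has $G(U,U')\le t$ with
probability at least $p\lceil L/m\rceil^{-2d}$. By Eq.~(\ref{small}),
\begin{equation}
[G(U,U')]\av\le\frac{2t}{p}\,\lceil L/m\rceil^{2d}.
\label{cubes}
\end{equation}
If the finite energy excitations have holes proportional to $L$, the right
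side is bounded. Two macroscopic cubes can then be reversed relative to each
other at finite mean cost, whereas two slabs cost at least $[F]\av$. Thus
{\em finite energy excitations with macroscopic holes are incompatible with
$\theta>0$ in any theory in which the exponent of $[G(U,U')]\av$ is the same for
macroscopic cubes and slabs.}

A space filling wall may have neither holes nor a nonzero $Q$. For this case
we have a different bound. {\em Without any further assumption,}
\begin{equation}
[G_{\rho/16}]\av\le256\,[F^2]\av/\rho^3,
\label{filling}
\end{equation}
\begin{equation}
1-[q_l]\av\ge\rho/4\quad\text{for}\quad\epsilon\ge2[F^2]\av/\rho^2 .
\label{response}
\end{equation}
Since $[F^2]\av\le19[F]\av^2$, a wall of nonzero density implies
$\theta'\le2\theta$.

The proof uses the relation between energy fluctuations and disorder chaos, as
in Refs.~\cite{chatbook,ans}. Let $f=E_{AP}-E_P$ and
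$J^r=rJ+\sqrt{1-r^2}\,J'$, where $J'$ is an independent copy of $J$ and
$0\le r\le1$. The function $f$ is Lipschitz and has mean zero, and
$\partial f/\partial J_e=b^P_e-b^{AP}_e$. Let $a_n\ge0$ be the squared norm of
its component of degree $n$ in the Hermite expansion. Then
\begin{equation}
u(r)\equiv[\nabla f(J)\cdot\nabla f(J^r)]\av=\sum_{n\ge1}na_nr^{n-1}.
\end{equation}
So $u$ is nonnegative and nondecreasing, and $\int_0^1u\,dr=[F^2]\av$, which
gives $(1-r)u(r)\le[F^2]\av$. Moreover $u(1)=4\rho N_b$, and $u(0)=0$ because
$b_e^P$ and $b_e^{AP}$ have mean zero by gauge symmetry. Choose
\begin{equation}
1-r=\min\{1,\,[F^2]\av/(2\rho N_b)\}.
\end{equation}
In either case $u(r)\le2\rho N_b$, and so
\begin{equation}
[\,|\nabla f(J)-\nabla f(J^r)|^2]\av=2u(1)-2u(r)\ge4\rho N_b .
\label{gradient}
\end{equation}

Let $A$ be the set on which the periodic ground states for $J$ and $J^r$
differ. The squared change of the vector $b^P$ is $4|\partial A|$, and that of
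$b^{AP}$ has the same mean. The left side of Eq.~(\ref{gradient}) is therefore
at most $16[\,|\partial A|\,]\av$. Also, the conditional mean of $J$ given $J^r$
is $rJ^r$, so $[\Delta(A)]\av=(1-r)[-E_P]\av\le(1-r)N_b$. Together,
\begin{equation}
[\,|\partial A|\,]\av\ge\frac{\rho N_b}4,\qquad
[\Delta(A)]\av\le\frac{[F^2]\av}{2\rho}.
\label{moments}
\end{equation}
Averaging Eq.~(\ref{variational}) now gives
$1-[q_l]\av\ge\rho/2-[F^2]\av/(2\rho\epsilon)$, which proves
Eq.~(\ref{response}).

Since $|\partial A|\le N_b$, Eq.~(\ref{moments}) also shows that
$|\partial A|\ge\rho N_b/8$ with probability at least $\rho/8$. In that event
$A$ and its complement each have at least $\rho N/16$ sites, because a site has
$2d$ bonds. By Markov's inequality, $\Delta(A)>8[F^2]\av/\rho^2$ has
probability at most $\rho/16$. Hence $G_{\rho/16}\le8[F^2]\av/\rho^2$ with
probability at least $\rho/16$, and Eq.~(\ref{small}) gives
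Eq.~(\ref{filling}).

The bound on the response improves if the area of the wall is not
self-averaging. {\em Suppose that $|W|\le n$ and $|W|\ge n+M$ each have
probability at least $p>0$, for some $n$ and $M>0$. Then}
\begin{equation}
1-[q_l]\av\ge\frac M{2N_b}\quad\text{for}\quad
\epsilon\ge100\,\ell(p)^2[F]\av\frac{N_b}M .
\label{sharp}
\end{equation}
Indeed, apply Eq.~(\ref{transfer}) to these two sets of walls and to the
clusters with $|\partial A|\ge M$. By Markov's inequality, with probability at
least $1/2$ one of these clusters has $\Delta(A)\le\epsilon M/N_b$. In that
event Eq.~(\ref{variational}) gives $1-q_l\ge M/N_b$.

To compare with Ref.~\cite{py}, assume that
$1-[q_l]\av\le C\epsilon L^{-\mu_l}$ for all $\epsilon$. This follows from the
scaling form used there if the scaling function grows at most linearly.
Equation~(\ref{response}) then gives $\mu_l\le2\theta+3(d-d_w)$. If the
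fluctuations of $|W|$ are comparable to its mean, so that $M\sim L^{d_w}$ with
$p$ fixed, Eq.~(\ref{sharp}) gives
\begin{equation}
\mu_l\le\theta+2(d-d_w).
\label{mul}
\end{equation}
The right side is exactly the droplet prediction, which is thus the weakest
response compatible with the walls.

We can now put in published numerical estimates, which are of course not
rigorous. The wall exponent is $\theta\simeq0.24$ in 3-D and
$\theta\simeq0.61$ in 4-D~\cite{boettcher}. The geometry of the wall is
disputed. If it is a scale invariant fractal, as the data of Ref.~\cite{py99}
suggest, Eq.~(\ref{holes}) gives $\theta'\lesssim0.24$ in 3-D and
$\theta'\lesssim0.61$ in 4-D. Marinari and Parisi~\cite{mp1} find instead that
in 3-D the overlap and the hole probabilities tend to zero while $\rho$ does
not. In that case Eq.~(\ref{filling}) gives $\theta'\lesssim0.48$. On either
reading the 3-D bound is far below the value $5/2$ allowed by
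Ref.~\cite{chat}. The fits of Ref.~\cite{py} correspond to $\mu_l\simeq0.86$ in
3-D. With $d-d_w\simeq0.32$~\cite{py99}, the right side of Eq.~(\ref{mul}) is
about $0.88$, so the measured link response is close to the least that such
walls would force. In 4-D the fitted $\mu_l\simeq0.49$ lies below the bound for
any value of $d_w$.

One case is not covered by our bounds on $\theta'$: a wall whose density,
overlap and macroscopic hole probabilities all tend to zero. It would also be
valuable to know whether cubes and slabs have the same exponent, since by
Eqs.~(\ref{planes}) and (\ref{cubes}) this would exclude the TNT picture with
macroscopic holes.

In summary, the bulk and boundary probes of the ground state are tied together
by exact inequalities in every dimension. Fluctuations in the geometry of the
domain wall produce bulk excitations at the wall energy, so $\theta'\le\theta$
if the wall has macroscopic holes or leaves a nonzero overlap. A space filling
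wall gives $\theta'\le2\theta$. The strict inequality $\theta'<\theta$ found in
Ref.~\cite{py} remains possible, but only through excitations which do not
separate two parallel planes.

\end{document}
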